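\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\DPP}{\mathsf{DPP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}

\title{Learning Determinantal Point Processes\\ with Four Moments per Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Urschel, Brunel, Moitra and Rigollet showed that the kernel of a determinantal point process can be learned in polynomial time, from a number of samples governed by the cycle sparsity $\ell$ of its graph. We give a short proof of their theorem. Expanding a determinant at a single vertex expresses the product of the entries along an induced cycle in four terms, however long the cycle is, so estimation errors grow by at most a factor $11$. Together with a dimension count and Hoeffding's inequality, this proves the theorem. It also improves the term $\ell(4/\alpha)^{2\ell}$ of the sample size to $\alpha^{-2\ell}$, where $\alpha$ bounds the nonzero off-diagonal entries from below in magnitude. The running time is unchanged, and the same expansion yields the lower bound.
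\end{abstract}

\section{Introduction}

Determinantal point processes (DPPs) are random sets whose elements repel one another. They originate in physics \cite{Mac75} and serve in machine learning as models of diversity \cite{KT12}. A \emph{kernel} is a symmetric $N\times N$ matrix $K$ with $0\preceq K\preceq I$. A random set $Y\subseteq[N]$ has law $\DPP(K)$ if
\[
\PP[S\subseteq Y]=\det(K_S)\qquad\text{for all }S\subseteq[N],
\]
where $K_S$ is the principal submatrix on $S$. The \emph{graph of $K$} has an edge $\{i,j\}$, $i\ne j$, whenever $K_{i,j}\neq0$.

The basic guarantee for learning $K$ from samples is due to Urschel, Brunel, Moitra and Rigollet \cite[Theorems 1 and 3]{UBMR17}. Suppose that the graph has $m$ edges, that their entries have magnitude at least $\alpha$, and that cycles of length at most $\ell$ span the cycle space. They proved that
\begin{equation}\label{eq:old}
n=O\Big(\Big(\frac1{\alpha^2\varepsilon^2}+\ell\Big(\frac4\alpha\Big)^{2\ell}\Big)\log N\Big)
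\end{equation}
samples and $O(m^3+nN^2)$ operations suffice to learn $K$ within $\varepsilon$, up to sign changes that cannot be observed. Their estimator reads the magnitudes of the entries from minors of size one and two. It then estimates the sign of each cycle in a basis and solves a linear system over $GF(2)$. The analysis expands the minor of a cycle over all of its matchings and bounds the perturbation of this exponentially long sum. It also draws on the principal minor assignment problem \cite{RKT15} and on results about minimum cycle bases \cite{Hor87,CGH95,AIR10}.

Later work has treated other classes of kernels. Gouri\'eroux and Lu \cite{GL25} give a closed-form estimator when some row of $K$ has no zeros, which forces $\ell\le3$. Brunel and Urschel \cite{BU24} recover matrices with $|K_{i,j}|=|K_{j,i}|$ from approximate minors, under a genericity condition on four-cycles. Neither result contains \eqref{eq:old}.

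We keep the three stages of the estimator of \cite{UBMR17} and change how the sign of a cycle is estimated. The sum over matchings reconstructs minors of paths from their entries. But these minors are inclusion probabilities, and can be estimated directly, with the same accuracy as any other. Doing so leaves a statistic with four terms, whose error analysis takes one line. The cycles are found by repeatedly taking a shortest odd cycle, and the properties we need follow at once from that choice. The resulting sample size is
\[
n=O\Big(\Big(\frac1{\alpha^2\varepsilon^2}+\frac1{\alpha^{2\ell}}\Big)\log N\Big).
\]
The whole proof is in Section~\ref{sec:est}, and Hoeffding's inequality is the only result it quotes. Sections~\ref{sec:lb} and~\ref{sec:alg} give the lower bound and the running time.

Our two tools are classical. The expansion is a weighted case of Schwenk's vertex-deletion formula \cite{Sch74}. For triangles it is the formula used in \cite{GL25}, and minors with a few indices deleted also appear in the nonsymmetric analysis of \cite{BU24}. The rule for choosing cycles, its implementation and the exchange argument in Section~\ref{sec:alg} are de Pina's \cite{dP95}; see the survey \cite{KLM09}. Our contribution is the proof obtained by combining them, and the sharper bounds that result.

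\section{Estimation of the Kernel}\label{sec:est}

\subsection{Model and definitions}

We observe independent samples $Y_1,\dots,Y_n$ from $\DPP(K)$, with $N\ge2$. Write $G=([N],E)$ for the graph of $K$, $m=|E|$, and $\Delta_S=\det(K_S)\in[0,1]$. Then
\[
K_{i,i}=\Delta_{\{i\}},\qquad K_{i,j}^2=\Delta_{\{i\}}\Delta_{\{j\}}-\Delta_{\{i,j\}}\quad(i\ne j).
\]
Let $\mathcal D_N$ be the set of diagonal matrices with diagonal entries $\pm1$. Replacing $K$ by $DKD$, with $D\in\mathcal D_N$, changes neither the principal minors nor the product of the entries along a cycle. The error is therefore measured by the pseudo-distance
\[
\rho(K,K')=\min_{D\in\mathcal D_N}|DKD-K'|_\infty,
\]
where $|\cdot|_\infty$ is the largest absolute value of an entry. As in \cite{UBMR17}, a number $\alpha\in(0,1)$ is given, and we assume the following.

\begin{assumption}\label{ass}
$|K_{i,j}|\ge\alpha$ for every edge $\{i,j\}\in E$.
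\end{assumption}

\subsection{DPPs and graphs}

Cycles are simple, and are identified with their incidence vectors in $GF(2)^E$. Their span is the \emph{cycle space}. A cycle is \emph{induced} if it has no chord.

\begin{definition}[\cite{UBMR17}]
The \emph{cycle sparsity} of $G$ is the least $\ell\ge2$ such that the induced cycles of length at most $\ell$ span the cycle space.
\end{definition}

\begin{lemma}\label{lem:exp}
Let $K$ be any symmetric matrix. Let $C$ be an induced cycle of its graph, with vertices labelled $1,\dots,k$ in cyclic order, and let $S=\{1,\dots,k\}$. Then
\begin{equation}\label{eq:exp}
\Delta_S-K_{1,1}\Delta_{S\setminus\{1\}}+K_{1,2}^2\Delta_{S\setminus\{1,2\}}+K_{1,k}^2\Delta_{S\setminus\{1,k\}}=2(-1)^{k-1}\prod_{e\in C}K_e .
\end{equation}
\end{lemma}

\begin{proof}
Sort the nonzero terms of $\Delta_S=\sum_\sigma\sgn(\sigma)\prod_{i\in S}K_{i,\sigma(i)}$ by the cycle of $\sigma$ that contains $1$. As $C$ has no chord, this cycle is $(1)$, $(1\,2)$, $(1\,k)$, or one of the two orientations of $C$. These four cases contribute $K_{1,1}\Delta_{S\setminus\{1\}}$, $-K_{1,2}^2\Delta_{S\setminus\{1,2\}}$, $-K_{1,k}^2\Delta_{S\setminus\{1,k\}}$ and the right side of \eqref{eq:exp}, respectively.
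\end{proof}

Next we choose the cycles to which \eqref{eq:exp} will be applied. For $h\in GF(2)^E$ put $h(C)=\sum_{e\in C}h_e$, and call $C$ \emph{odd for $h$} if $h(C)=1$. Fix a spanning forest $F$ of $G$, that is, a spanning tree in each component. The vectors that vanish on $F$ form a space $V$ of dimension $\nu=|E\setminus F|$. For $r=1,2,\dots$, apply the following rule for as long as possible:
\begin{quote}
Pick a nonzero $h_r\in V$ with $h_r(C_1)=\dots=h_r(C_{r-1})=0$, and let $C_r$ be a shortest cycle that is odd for $h_r$.
\end{quote}
All choices, including the labelling of each cycle, are made deterministically, so that they depend only on the graph.

\begin{lemma}\label{lem:cyc}
If $G$ has cycle sparsity $\ell$, the rule produces induced cycles $C_1,\dots,C_\nu$ of length at most $\ell$, and $x\mapsto(x(C_1),\dots,x(C_\nu))$ is a bijection from $V$ to $GF(2)^\nu$.
\end{lemma}

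\begin{proof}
An edge on which $h_r$ equals $1$ closes an odd cycle with $F$. That cycle is a sum of cycles of length at most $\ell$, one of which must be odd. So $C_r$ exists and $|C_r|\le\ell$. A chord would write $C_r$ as the sum of two shorter cycles, one of them odd, so $C_r$ is induced.

The vector $h_r$ violates the equation $x(C_r)=0$ and satisfies the earlier ones. Each step thus lowers by one the dimension of their solution space in $V$. After $\nu$ steps that space is $\{0\}$, so the map is injective, hence bijective.
\end{proof}

\subsection{Definition of the Estimator}

Set
\[
\hat\Delta_S=\frac1n\sum_{p=1}^n\mathbf 1_{S\subseteq Y_p},\qquad
\hat B_{i,j}=\hat\Delta_{\{i\}}\hat\Delta_{\{j\}}-\hat\Delta_{\{i,j\}},
\]
and let $\hat G$ be the graph whose edges are the pairs with $\hat B_{i,j}\ge\alpha^2/2$. Apply the rule above to $\hat G$. For each resulting cycle $C$, labelled as in Lemma~\ref{lem:exp}, estimate $2\prod_{e\in C}K_e$ by
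\begin{equation}\label{eq:H}
\hat H_C=(-1)^{k-1}\Big(\hat\Delta_S-\hat\Delta_{\{1\}}\hat\Delta_{S\setminus\{1\}}+\hat B_{1,2}\hat\Delta_{S\setminus\{1,2\}}+\hat B_{1,k}\hat\Delta_{S\setminus\{1,k\}}\Big).
\end{equation}
By Lemma~\ref{lem:cyc}, exactly one vector $\hat x$ vanishes on the spanning forest of $\hat G$ and satisfies
\begin{equation}\label{eq:sys}
\hat x(C)=\mathbf 1_{\hat H_C<0}\qquad\text{for each of these cycles }C.
\end{equation}
The estimator $\hat K$ has entries $\hat K_{i,i}=\hat\Delta_{\{i\}}$ on the diagonal, $\hat K_e=(-1)^{\hat x_e}\hat B_e^{1/2}$ on the edges $e$ of $\hat G$, and zero elsewhere. It does not require knowledge of $\ell$.

\subsection{Geometry}

Let $\cS$ consist of the sets of size one or two, together with the four sets in \eqref{eq:exp} for each of the cycles $C_1,\dots,C_\nu$ of the \emph{true} graph $G$. This family is not random, and $|\cS|\le N^2+4m\le3N^2$.

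\begin{lemma}\label{lem:geo}
Let $K$ satisfy Assumption~\ref{ass} and let $G$ have cycle sparsity $\ell$. Suppose that $|\hat\Delta_S-\Delta_S|<t\le\alpha^\ell/6$ for all $S\in\cS$. Then $\hat G=G$, and for some $D\in\mathcal D_N$ the off-diagonal entries of $\hat K$ have the signs of those of $DKD$, and $|\hat K-DKD|_\infty<2t/\alpha$.
\end{lemma}

\begin{proof}
We use the inequality $|ab-a'b'|\le|a-a'|+|b-b'|$ for numbers in $[-1,1]$. It gives
\[
|\hat B_{i,j}-K_{i,j}^2|<3t\le\alpha^2/2 .
\]
Hence $\hat G=G$, and the estimator uses the forest $F$ and the cycles $C_1,\dots,C_\nu$. For each of these cycles, comparing \eqref{eq:H} with \eqref{eq:exp} term by term gives
\begin{equation}\label{eq:eleven}
\Big|\hat H_C-2\prod_{e\in C}K_e\Big|<t+2t+4t+4t<2\alpha^\ell\le\Big|2\prod_{e\in C}K_e\Big|.
\end{equation}
So $\hat H_C$ has the sign of $\prod_{e\in C}K_e$.

Choose $D$ so that $DKD$ is positive on the edges of $F$, by fixing its entries one at a time outward from a root of each tree. The indicator vector of the negative edges of $DKD$ vanishes on $F$ and solves \eqref{eq:sys}. It therefore equals $\hat x$, and all signs are correct. Finally, the error on the diagonal is less than $t$, and the error on an edge $e$ is
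\[
\big|\hat B_e^{1/2}-|K_e|\big|=\frac{|\hat B_e-K_e^2|}{\hat B_e^{1/2}+|K_e|}<\frac{3t}{\alpha/\sqrt2+\alpha}<\frac{2t}\alpha .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ub}
Let $K$ satisfy Assumption~\ref{ass} and let $G$ have cycle sparsity $\ell$. Let $\delta\in(0,1)$ and $L=\log(6N^2/\delta)$. If $n\ge18\,\alpha^{-2\ell}L$, then with probability at least $1-\delta$ the estimator recovers $G$, recovers the signs of the edges up to conjugation by $\mathcal D_N$, and satisfies
\[
\rho(\hat K,K)<\frac1\alpha\sqrt{\frac{2L}n}.
\]
In particular, for all $\varepsilon,A>0$, we have $\rho(\hat K,K)\le\varepsilon$ with probability at least $1-N^{-A}$ once
\[
n\ge(A+5)\Big(\frac2{\alpha^2\varepsilon^2}+\frac{18}{\alpha^{2\ell}}\Big)\log N .
\]
\end{theorem}

\begin{proof}
Take $t=\sqrt{L/(2n)}\le\alpha^\ell/6$. Each $\hat\Delta_S$ is an average of $n$ independent Bernoulli variables with mean $\Delta_S$, so Hoeffding's inequality \cite{Hoe63} gives $\PP[|\hat\Delta_S-\Delta_S|\ge t]\le2e^{-2nt^2}=\delta/(3N^2)$. Take a union bound over $\cS$ and apply Lemma~\ref{lem:geo}. For the last claim take $\delta=N^{-A}$, so that $L\le(A+5)\log N$.
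\end{proof}

The last claim implies \eqref{eq:old}, which is Theorem~1 of \cite{UBMR17}. (The $\varepsilon^{-2}$ in the denominator there is a misprint for $\varepsilon^2$.) Their Theorem~3 assumes $n>(4/\alpha)^{2\ell}\log(N^{\ell+1}/\delta)$, and concludes that the signs are recovered and that $\rho(\hat K,K)<\alpha^{-1}\big(8\log(4N^{\ell+1}/\delta)/n\big)^{1/2}$. Since $L\le2\log(N^{\ell+1}/\delta)$, this also follows from Theorem~\ref{thm:ub}.

\begin{remark}
Although nothing above needs it, the argument also covers the original estimator of \cite{UBMR17}. That estimator takes a basis of induced cycles of length at most $\ell$, and estimates the right side of \eqref{eq:exp} by
\[
\hat\Delta_S-\sum_M(-1)^{|M|}\prod_{e\in M}\hat B_e\prod_{i\in S\text{ unmatched}}\hat\Delta_{\{i\}},
\]
where $M$ runs over the matchings of the cycle. With exact minors this is correct, because every nonzero term of $\Delta_S$ comes from a matching or from an orientation of the cycle. There are at most $2^k$ matchings, and each contributes an error below $3kt/2$. So $11t$ in \eqref{eq:eleven} becomes $(1+3k2^{k-1})t<4^kt$. Signs that are correct on a cycle basis are correct on all cycles, and so on all edges once both sign patterns are made positive on $F$. Thus the conclusions of Theorem~\ref{thm:ub} hold for that estimator when $t\le(\alpha/4)^\ell$, that is, when $n\ge\frac12(4/\alpha)^{2\ell}L$.
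\end{remark}

\section{Information theoretic lower bound}\label{sec:lb}

We use the cycle kernels of \cite{UBMR17}. Lemma~\ref{lem:exp} and a single divergence, $\chi^2(p'\|p)=\sum_S(p'(S)-p(S))^2/p(S)$, give both terms of the bound.

\begin{lemma}\label{lem:chi}
Let $0<\varepsilon\le\alpha\le1/8$, and let $K^\circ=\frac12I+\alpha W$, where $W$ is the adjacency matrix of the cycle $1,\dots,\ell$ and $\ell\ge3$. Obtain $K'$ by changing the entries of one edge from $\alpha$ to $\beta\in\{-\alpha,\alpha+2\varepsilon\}$. Both matrices are kernels, and their laws $p$ and $p'$ satisfy
\[
\chi^2(p'\|p)\le
\begin{cases}
16(8\alpha^2)^\ell&\text{if }\beta=-\alpha,\\
(160\,\alpha\varepsilon)^2&\text{if }\beta=\alpha+2\varepsilon.
\end{cases}
\]
\end{lemma}

\begin{proof}
The off-diagonal entries in each row sum to at most $1/2$ in absolute value, so both matrices are kernels. By symmetry the edge is $\{1,2\}$. Fix $S\subseteq[\ell]$, and obtain $Q$ and $Q'$ from $K^\circ$ and $K'$ by subtracting $1$ from the diagonal entries outside $S$. By inclusion--exclusion, $p(S)=(-1)^{\ell-|S|}\det Q$, and likewise for $p'$. The diagonal entries of $Q$ are $\pm1/2$ and $\|\alpha W\|\le1/4$, so $\|Q^{-1}\|\le4$ and $p(S)\ge4^{-\ell}$. By Lemma~\ref{lem:exp},
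\[
\det Q'-\det Q=(\alpha^2-\beta^2)\det Q_{\{3,\dots,\ell\}}+2(-1)^{\ell-1}(\beta-\alpha)\alpha^{\ell-1}.
\]
If $\beta=-\alpha$, this has magnitude $4\alpha^\ell$, and $\chi^2\le2^\ell\cdot16\alpha^{2\ell}\cdot4^\ell$. If $\beta=\alpha+2\varepsilon$, note that $\det Q_{\{3,\dots,\ell\}}/\det Q$ is a $2\times2$ minor of $Q^{-1}$ by Jacobi's identity, and so has magnitude at most $16$. Hence $|p'(S)/p(S)-1|\le16\cdot8\alpha\varepsilon+4^\ell\cdot4\varepsilon\alpha^{\ell-1}\le160\,\alpha\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:lb}
There is an absolute constant $c>0$ with the following property. Let $0<\varepsilon\le\alpha\le1/8$, $3\le\ell\le N$ and
\[
n\le c\Big(\frac{\log(2N/\ell)}{(8\alpha^2)^\ell}+\frac{\log N}{\alpha^2\varepsilon^2}\Big).
\]
Then for every estimator $\hat K$ there is a kernel $K$ satisfying Assumption~\ref{ass}, whose graph has cycle sparsity $\ell$, such that $\PP[\rho(\hat K,K)\ge\varepsilon]\ge1/3$.
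\end{theorem}

\begin{proof}
Let $K^{(0)}$ be block diagonal, with $q=\lfloor N/\ell\rfloor$ blocks $K^\circ$ and $\frac12I$ on any remaining coordinates. We use two families of alternatives $K^{(1)},\dots,K^{(M)}$:
\begin{itemize}
\item[(a)] negate one edge in the $j$th block, with $M=q$;
\item[(b)] add $2\varepsilon$ to the $j$th edge, with $M=q\ell\ge N/2$.
\end{itemize}
All these kernels satisfy Assumption~\ref{ass} and have cycle sparsity $\ell$. In either family, $K^{(0)},\dots,K^{(M)}$ are at pairwise distance at least $2\varepsilon$, since two of them differ in the sign of a cycle in case (a), and in the magnitude of an entry in case (b). So the events $A_j=\{\rho(\hat K,K^{(j)})<\varepsilon\}$ are disjoint.

Let $\PP_j$ be the law of the $n$ samples under $K^{(j)}$, and suppose that $\PP_j[A_j]>2/3$ for $0\le j\le M$. Then $\PP_0[A_j]<1/(3M)$ for some $j\ge1$. Blocks and samples are independent, so Cauchy--Schwarz gives
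\[
\frac49<\PP_j[A_j]^2\le\PP_0[A_j]\;\mathbb E_0\Big[\Big(\frac{d\PP_j}{d\PP_0}\Big)^2\Big]=\PP_0[A_j](1+\chi^2)^n\le\frac{e^{n\chi^2}}{3M},
\]
with $\chi^2$ as in Lemma~\ref{lem:chi}. Thus $n\chi^2>\log(4M/3)$. The two families yield
\[
n>\frac{\log(4q/3)}{16(8\alpha^2)^\ell}\qquad\text{and}\qquad n>\frac{\log(2N/3)}{(160\,\alpha\varepsilon)^2},
\]
which contradicts the hypothesis when $c$ is small enough.
\end{proof}

Theorem~2 of \cite{UBMR17} has three terms. Two of them, $\log(N/\ell)/(6\alpha)^\ell$ and $(\log N)/\varepsilon^2$, are dominated by the bound above. The remaining one is printed as $8^\ell/\alpha^{2\ell}$, but the Hellinger estimate behind it gives $(8\alpha^2)^{-\ell}$, which is also dominated. The printed form cannot hold with an absolute constant, as Theorem~\ref{thm:ub} shows on taking $\varepsilon=\alpha$ and $N=\ell$ large.

\section{Algorithm}\label{sec:alg}

Algorithm~\ref{alg} computes the estimator of Section~\ref{sec:est}. To count its operations we quote one fact, due to Horton \cite{Hor87}: every graph on $N$ vertices has a cycle basis of total length at most $3N^2/2$. It serves only to improve a term $nm\ell$ in the running time to $nN^2$.

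\begin{algorithm}[ht]
\caption{Four moments per cycle}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $Y_1,\dots,Y_n$ and $\alpha$.
\STATE Compute all $\hat\Delta_{\{i\}}$ and $\hat B_{i,j}$, the graph $\hat G$, and a spanning forest of $\hat G$.
\STATE Let $\mathcal B$ be the list of unit vectors of the edges outside the forest.
\WHILE{$\mathcal B$ is not empty}
\STATE Remove the first vector $h$ from $\mathcal B$, and find a shortest cycle $C$ that is odd for $h$.
\STATE Add $h$ to every $g\in\mathcal B$ with $g(C)=1$.
\STATE Compute $\hat H_C$ by \eqref{eq:H}.
\ENDWHILE
\STATE Solve \eqref{eq:sys} by Gaussian elimination and return $\hat K$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{alg} computes $\hat K$. When $\hat G=G$, and in particular on the event of Theorem~\ref{thm:ub}, it uses $O(m^3+nN^2)$ operations.
\end{theorem}

\begin{proof}
At the start of each round, $\mathcal B$ is a basis of the space of vectors that vanish on the forest and are even on the cycles found so far. So the loop carries out the rule of Lemma~\ref{lem:cyc}.

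The steps before the loop cost $O(nN^2)$, and the final elimination costs $O(m^3)$. There are $\nu\le m$ rounds, and updating $\mathcal B$ costs $O(m^2)$ in each. To find $C$, join $(u,b)$ to $(v,b+h_{\{u,v\}})$ for every edge $\{u,v\}$ and every $b\in GF(2)$. For each of the at most $2m$ non-isolated vertices $v$, run a breadth-first search from $(v,0)$ to $(v,1)$. This finds a shortest odd closed walk in $O(m^2)$ operations. Such a walk is a cycle, since a repeated vertex would split it into two shorter closed walks, one of them odd.

Computing all the $\hat H_{C_r}$ costs $O(n\sum_r|C_r|)$. Let $Z_1,\dots,Z_\nu$ be Horton's basis. The matrix $(h_r(C_s))_{r,s}$ is triangular with unit diagonal, and each $C_s$ is a sum of some of the $Z_j$, so $(h_r(Z_j))_{r,j}$ is invertible. A nonzero term of its determinant is a permutation $\pi$ with $h_r(Z_{\pi(r)})=1$ for all $r$. By the choice of $C_r$ we have $|C_r|\le|Z_{\pi(r)}|$, whence $\sum_r|C_r|\le3N^2/2$.
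\end{proof}

\section{Conclusion and open questions}

Once the minors of paths are estimated directly, the sign of a cycle of any length is read from four terms, and the theorem of \cite{UBMR17} reduces to Lemmas~\ref{lem:exp}--\ref{lem:geo} and a union bound. For $\varepsilon\le\alpha\le1/8$ and $\ell\ge3$, Theorems~\ref{thm:ub} and~\ref{thm:lb} agree on the term $(\log N)/(\alpha\varepsilon)^2$ up to an absolute constant. Apart from logarithms, they place the cost of learning the signs between $(8\alpha^2)^{-\ell}$ and $\alpha^{-2\ell}$. We leave open the exact base of this exponential.

\end{document}
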